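\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\mathdef}[1]{{\bf #1}}
\newcommand\CC{{\mathbb{C}}}
\newcommand\FF{{\mathbb{F}}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\ZZ{{\mathbb{Z}}}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Centralizers in reflection groups are split]
{Centralizers of diagonalizable groups in reflection groups are split}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite reflection group over a subfield $K$ of $\CC$, and let
$A$ be a group that normalizes $G$ and is diagonalizable over $K$. We prove
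that $K$ is a splitting field for the centralizer of $A$ in $G$, and for its
Sylow $p$-subgroups whenever $K$ contains the $p$th roots of unity. This
contains the theorem of Goldstein and Guralnick on Weyl groups. We also show
that every irreducible character of a symmetric group has a constituent of
multiplicity prime to $p$ on a Sylow $p$-subgroup, and use this to answer a
question of theirs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}

Goldstein and Guralnick \cite{gg} proved that $\QQ$ is a splitting field for
the centralizer of an elementary abelian $2$-subgroup of a Weyl group, and
for a Sylow $2$-subgroup of that centralizer. The elementary abelian
$2$-subgroups are exactly the subgroups that can be diagonalized over $\QQ$.
Our aim is to show that, read in this way, their theorem holds for every
finite reflection group over every subfield of $\CC$.

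All fields below are subfields of $\CC$ unless we say otherwise. We write
$\zeta_m$ for a primitive $m$th root of unity, $\mu_m=\langle\zeta_m\rangle$
and $\omega=\zeta_3$. A \mathdef{reflection group} over $K$ is a finite
subgroup $G$ of $\GL(V)$, with $V$ a finite-dimensional $K$-vector space, that
is generated by elements fixing a hyperplane pointwise.

\begin{theorem} \label{main}
Let $G\le\GL(V)$ be a reflection group over $K$. Let $A$ be a subgroup of
$\GL(V)$ that normalizes $G$ and is diagonalizable over $K$, and set
$C=C_G(A)$.
\begin{enumerate}
\item Every complex representation of $C$ is realizable over $K$.
\item If $p$ is a prime with $\zeta_p\in K$, for instance $p=2$, then the
same is true of a Sylow $p$-subgroup $T$ of $C$.
\end{enumerate}
\end{theorem}

The conditions on $K$ cannot be weakened. If $A\le G$ is abelian of exponent
$e$, then $A$ is central in $C$, so any splitting field for $C$ contains
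$\zeta_e$. Any splitting field for a nontrivial $p$-group contains $\zeta_p$.
In particular we obtain:

\begin{corollary} \label{weylcor}
Let $A$ be an abelian subgroup of exponent $e$ of a Weyl group $W$. Then $K$
is a splitting field for $C_W(A)$ if and only if $\zeta_e\in K$.
\end{corollary}

Several cases of Theorem~\ref{main} were known. Part (1) for $A=1$ is the
theorem of Benard \cite{benard1,benard2} and Bessis \cite{bessis}, which we
use. The case $K=\QQ$, $A\le G$ is \cite[Theorem 1.1]{gg}; for classical Weyl
groups, part (1) of that case is due to Guralnick and Montgomery \cite{gm}.
The latter paper also proves part (1) for $K=\mathbb R$ and $A\le G$.
Moreover \cite[Theorem 1.2]{gm} shows that the power automorphisms of an
abelian subgroup of a Weyl group are induced by conjugation. This implies that
the characters of $C_W(A)$ take values in $\QQ(\zeta_e)$, so what
Corollary~\ref{weylcor} adds is that their Schur indices over this field are
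all $1$. Finally, if $A$ is generated by a regular element, then $C$ is again
a reflection group by a theorem of Springer \cite{springer}. In general it is
not, even for cyclic subgroups of $W(E_6)$; see \cite{npw}.

For an exceptional Weyl group and an elementary abelian $2$-subgroup, it is
shown by computer in \cite[Theorem 8.1]{gg} that each irreducible character of
$C$ has a constituent of odd multiplicity on a Sylow $2$-subgroup. Whether
this is so for the classical Weyl groups is \cite[Question 11.1]{gg}. It was
checked there for the symmetric groups $\Sym_n$ with $n\le25$. Our second
result shows that the answer is yes.

\begin{theorem} \label{odd}
\leavevmode
\begin{enumerate}
\item Let $p$ be any prime and $P$ a Sylow $p$-subgroup of $\Sym_n$. For each
$\chi\in\Irr(\Sym_n)$ there is $\psi\in\Irr(P)$ with $(\chi_P,\psi)$ prime
to~$p$.
\item Let $A$ be an abelian $2$-subgroup of a classical Weyl group $W$, let
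$C=C_W(A)$, and let $T$ be a Sylow $2$-subgroup of $C$. For each
$\chi\in\Irr(C)$ there is $\psi\in\Irr(T)$ with $(\chi_T,\psi)$ odd.
\end{enumerate}
\end{theorem}

The multiplicities in (1) are known as Sylow branching coefficients. For other
results on their positivity and divisibility, see \cite{gl,gllv}.

We describe the proof of Theorem~\ref{main}. The essential case is that of an
irreducible group $G$ containing $A$; the rest is deduced in
Section~\ref{normalizers}. The infinite family $G(m,d,n)$ is handled with
wreath products. For the exceptional groups we do not list the centralizers.
By Brauer's induction theorem it is enough to place each nilpotent subgroup of
$G$ inside a subgroup for which the theorem is already known. In the largest
groups we find such a subgroup as the stabilizer of a vector in a lattice
reduced modulo a prime. We make no machine calculations, although we quote
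some facts from standard tables.

Theorem~\ref{odd} is proved in Sections~\ref{symmetric} and~\ref{classical}.
The main step is to write a Schur function, specialized and reduced modulo
$p$, as a Wronskian.

\section{Schur indices} \label{indices}

Let $X$ be a finite group. We call $X$ \mathdef{$K$-split} if all its complex
representations are realizable over $K$. We call $X$ \mathdef{$K$-good} if, in
addition, its Sylow $p$-subgroups are $K$-split for all primes $p$ with
$\zeta_p\in K$. Thus Theorem~\ref{main} says that $C$ is $K$-good.

We use three standard facts; see \cite[Chapter 10]{isaacs} and
\cite[\S12]{serre}. A character that is an integral combination of characters
of $KX$-modules is itself afforded by a $KX$-module. So is a $K$-valued
irreducible character that occurs with multiplicity one in some $KX$-module.
A group of exponent $m$ is $\QQ(\zeta_m)$-split (Brauer).

We say that $X$ is \mathdef{strongly $K$-split} if $C_X(A)$ is $L$-good for
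every abelian subgroup $A\le X$ and every field $L\supseteq K(\zeta_e)$, where
$e$ is the exponent of $A$.

\begin{lemma} \label{closure}
Let $X$ and $Y$ be finite groups.
\begin{enumerate}
\item If $X$ has exponent $m$ and $\zeta_m\in K$, then $X$ is strongly
$K$-split.
\item $X\times Y$ is strongly $K$-split if and only if $X$ and $Y$ are.
\item If $X$ is strongly $K$-split and $z\in X$ has order $d$, then $C_X(z)$
is strongly $K(\zeta_d)$-split.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Brauer's theorem. For (2), the centralizer of a subgroup
of $X\times Y$ is the product of the centralizers of its two projections. For
(3), the centralizer of $A$ in $C_X(z)$ is $C_X(\langle A,z\rangle)$.
\end{proof}

A subgroup of $X$ is \mathdef{covered} (over $K$) if it lies in a strongly
$K$-split subgroup of $X$. The next lemma is our main tool.

\begin{lemma} \label{cover}
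Let $A\le X$ be abelian of exponent $e$, with $\zeta_e\in K$, and let
$C=C_X(A)$.
\begin{enumerate}
\item If every nilpotent subgroup $N$ with $A\le N\le C$ is covered, then $C$
is $K$-split.
\item If $\zeta_p\in K$, $T$ is a Sylow $p$-subgroup of $C$, and $AT$ is
covered, then $T$ is $K$-split.
\end{enumerate}
In particular, $C$ is $K$-good if it is covered, and $X$ is strongly $K$-split
if all its nilpotent subgroups are covered.
\end{lemma}

\begin{proof}
Let $H\le C$ be nilpotent. Then $AH$ is nilpotent, so in (1) it lies in a
strongly $K$-split subgroup $M$. Hence $H$ lies in the $K$-split subgroup
$C_M(A)$ of $C$. Inducing in stages, we see that every character of $C$ induced
from $H$ is afforded by a $KC$-module. By Brauer's induction theorem, every
character of $C$ is an integral combination of such characters. This proves
(1). In (2), if $AT\le M$ with $M$ strongly $K$-split, then $T$ is a Sylow
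subgroup of $C_M(A)$.
\end{proof}

For a nilpotent group $N$ we write $N=N_p\times N_{p'}$, where $N_p$ is the
Sylow $p$-subgroup.

\begin{lemma} \label{dihedral}
Let $X=U\rtimes D$, with $U$ an elementary abelian $3$-group and $D$ dihedral
of order $8$. Let $y\in D$ have order $4$. If $C_U(y)$ is central in $X$, then
$X$ is strongly $\QQ(\omega)$-split.
\end{lemma}

\begin{proof}
The group $D$ is strongly $\QQ$-split, since it is $\QQ$-split and a
noncentral abelian subgroup $A$ has centralizer $AZ(D)$. Let $N\le X$ be
nilpotent. We may assume $N_2\le D$. If $y\notin N_2$, then the exponent of
$N$ divides $6$. Otherwise $N\le C_U(y)\times D$. In both cases $N$ is
covered.
\end{proof}

The following lemma is needed only for $E_8$.

\begin{lemma} \label{fibre}
For $i=1,2$, let $\pi_i:X_i\to\Sym_3$ be a homomorphism with kernel $N_i$.
Suppose that $X_i$ and $N_i$ are $K$-split. Then so is
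$$Y=\{(x_1,x_2)\in X_1\times X_2:\pi_1(x_1)=\pi_2(x_2)\}.$$
\end{lemma}

\begin{proof}
Let $\chi\in\Irr(Y)$ lie over $\psi_1\times\psi_2\in\Irr(N_1\times N_2)$. Let
$J_i$ be the inertia group of $\psi_i$ in $X_i$, and let $I_i=\pi_i(J_i)$.
The Sylow subgroups of $I_i$ are cyclic, so $\psi_i$ extends to $J_i$
\cite[11.22, 11.31]{isaacs}. Every extension $\phi_i$ is realizable over $K$.
Indeed, it is afforded by the $\psi_i$-isotypic part of a $KX_i$-module with
character $\phi_i^{X_i}$, and this part is defined over $K$ because $\psi_i$ is
$K$-valued.

By Clifford theory, $\chi$ is induced from a character
$(\phi_1\times\phi_2)\rho$ of $Y\cap(J_1\times J_2)$, with
$\rho\in\Irr(I_1\cap I_2)$. If $|I_1\cap I_2|\ne3$, then $\rho$ is realizable
over $\QQ$. Otherwise one of the $I_i$, say $I_1$, has order $3$. Then
$\phi_1\rho$ is another extension of $\psi_1$, and we may take $\rho=1$.
\end{proof}

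By an \mathdef{eigenvector} of a subgroup of $\GL(V)$ we mean a nonzero vector
of $V$ itself that spans an invariant line.

\begin{lemma} \label{pgroups}
Let $K$ be an abelian number field containing $\zeta_p$, and let $T$ be a
finite $p$-subgroup of $\GL_n(K)$.
\begin{enumerate}
\item The dimension of an irreducible $KT$-module is a power of $p$. Hence $T$
has an eigenvector if $p\nmid n$, and $T$ is diagonalizable over $K$, and so
$K$-split, if $n<p$.
\item If $n=p$ and $T$ is nonabelian, then $T$ is $K$-split.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension in (1) is $m\,|K(\chi):K|\,\chi(1)$ for some $\chi\in\Irr(T)$
with Schur index $m$. Each factor is a power of $p$.

In (2), $T$ is absolutely irreducible. So its center consists of scalars, and
$T'$ contains $\mu_p$. Suppose that $T$ has a normal subgroup isomorphic to
$\mu_p\times\mu_p$. This subgroup has $p$ weight spaces. They are lines
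defined over $K$, and $T$ permutes them transitively. The diagonal subgroup
$D$ therefore has index $p$. Its exponent divides the number $q$ of $p$-power
roots of unity in $K$, and the nonlinear irreducible characters of $T$ are
induced from $D$. If $t\in T\setminus D$, then $t^p$ is a scalar, so
$t^q\in\mu_p\le T'$. Thus the linear characters are $K$-valued as well.

If there is no such normal subgroup, then $p=2$ and $T$ is dihedral,
semidihedral or generalized quaternion \cite[Theorem 5.4.10]{gorenstein}. The
faithful irreducible representations are Galois conjugates of the given one,
so they are realizable over $K$. The others factor through the dihedral group
$T/Z(T)$. This group is split by the field generated by the trace of $t^2$,
where $\langle t\rangle$ has index $2$ in~$T$.
\end{proof}

\section{Wreath products} \label{wreath}

Let $\Gamma$ be the Galois group over $K$ of the field obtained by adjoining
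all roots of unity. For $\sigma\in\Gamma$ and $x\in X$, set $x^\sigma=x^k$,
where $\sigma(\zeta_{|X|})=\zeta_{|X|}^k$. Then
$\chi(x^\sigma)=\sigma(\chi(x))$ for every character $\chi$.

Let $\theta$ be a linear character of $X$. We call the pair $(X,\theta)$
\mathdef{balanced} if $X$ is $K$-split and, for all $x\in X$ and
$\sigma\in\Gamma$, some element of $\ker\theta$ conjugates $x$ to $x^\sigma$.
The idea of finding the conjugating element in the kernel is taken from
\cite[\S7]{gg}, where $K=\QQ$ and $\theta$ has order~$2$.

\begin{lemma} \label{kernel}
If $(X,\theta)$ is balanced, then $\ker\theta$ is $K$-split.
\end{lemma}

\begin{proof}
Let $\psi\in\Irr(\ker\theta)$. The conjugacy condition shows that $\psi$ is
$K$-valued. Since $X/\ker\theta$ is cyclic, $\psi$ occurs with multiplicity
one in the restriction of an irreducible character of $X$.
\end{proof}

\begin{lemma} \label{balanced}
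\leavevmode
\begin{enumerate}
\item If $X$ is abelian and $K$-split, then every pair $(X,\theta)$ is
balanced.
\item If $(X_1,\theta_1)$ and $(X_2,\theta_2)$ are balanced, then so is
$(X_1\times X_2,\theta_1\times\theta_2)$.
\item Let $S=\Sym_n$, or let $S$ be generated by an $n$-cycle, where $n=p$ is
a prime with $\zeta_p\in K$. If $(X,\theta)$ is balanced, then so is
$(X\wr S,\tilde\theta)$, where
$\tilde\theta((x_1,\dots,x_n)s)=\prod\theta(x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear. We prove (3).

An absolutely irreducible $KX^n$-module $M=M_1\otimes\dots\otimes M_n$ extends
over $K$ to its inertia group $X^n\rtimes S_M$, with $S_M$ permuting equal
tensor factors. The group $S_M$ is a product of symmetric groups or has order
$p$, so it is $K$-split. Each irreducible representation of $X\wr S$ is induced
from the tensor product of such an extension with a representation of $S_M$.
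Hence $X\wr S$ is $K$-split.

Let $y\in X\wr S$ have image $s\in S$, and let $y^\sigma=y^k$. Treating the
cycles of $s$ separately, we may assume that $s$ is an $n$-cycle. As
$\ker\tilde\theta$ is normal, we may replace $y$ by a conjugate and assume
$y=(c,1,\dots,1)s$. Set $y'=(c^k,1,\dots,1)s$. Choose $u\in\ker\theta$ with
$c^u=c^k$. Then $(u,\dots,u)$ lies in $\ker\tilde\theta$ and conjugates $y$
to~$y'$.

It remains to conjugate $y^k$ to $y'$. Both lie in $Y=\langle c\rangle\wr S$,
and for both the product of the coordinates is $c^k$. Their images $s^k$ and
$s$ are $n$-cycles that are conjugate in $S$. (When $S$ is generated by a
$p$-cycle, we have $k\equiv1\pmod p$.) So $y^k$ and $y'$ are conjugate in $Y$.
Now $y$ centralizes $y^k$, and $\tilde\theta(y)=\theta(c)$ generates
$\tilde\theta(Y)$. Multiplying the conjugating element by a power of $y$ puts
it in $\ker\tilde\theta$.
\end{proof}

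\section{Imprimitive groups} \label{imprimitive}

Recall that $G(m,1,n)$ is the group of $n\times n$ monomial matrices with
nonzero entries in $\mu_m$. For $d$ dividing $m$, let $\theta(g)$ be the
$(m/d)$th power of the product of the nonzero entries of $g$. Then $\theta$ is
a linear character, with kernel $G(m,d,n)$.

\begin{theorem} \label{monomial}
Let $G=G(m,d,n)$, and let $A$ be an abelian subgroup of $G(m,1,n)$ of exponent
$e$. If $K$ contains $\zeta_m$ and $\zeta_e$, then $C_G(A)$ is $K$-good. In
particular, $G$ is strongly $\QQ(\zeta_m)$-split.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of $\mu_m$-multiples of the standard basis vectors.
Then $G(m,1,n)$ is the centralizer of $\mu_m$ in $\Sym(\Omega)$. So the
centralizer $X$ of $A$ in $G(m,1,n)$ is the centralizer of the abelian group
$\mu_mA$ in $\Sym(\Omega)$. Grouping the orbits of $\mu_mA$ according to their
point stabilizers gives
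\begin{equation} \label{shape}
X=\prod_j B_j\wr\Sym_{n_j},
\end{equation}
where each $B_j$ is a quotient of $\mu_mA$, and so is abelian and $K$-split.

A transposition in $\Sym_{n_j}$ interchanges two orbits and fixes the rest of
$\Omega$. Its nonzero entries are $1$ on the diagonal and come in inverse pairs
off the diagonal. Thus $\theta$ is trivial on each $\Sym_{n_j}$. It follows
that $\theta_X=\prod\tilde\theta_j$ for linear characters $\theta_j$ of $B_j$.
By Lemmas~\ref{balanced} and~\ref{kernel}, $C_G(A)=\ker\theta_X$ is $K$-split.

Suppose $\zeta_p\in K$. The standard Sylow $p$-subgroup $P$ of $X$ is built
from the groups $(B_j)_p$ by repeated wreath products with a group of order $p$
and by direct products. So $(P,\theta_P)$ is balanced too, and $\ker\theta_P$
is a $K$-split Sylow $p$-subgroup of $C_G(A)$.
\end{proof}

\section{Reflection groups} \label{reflection}

We collect the known results that are needed for the exceptional groups. A
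general reference is \cite{lt}.

A reflection group over $K$ is a direct product of absolutely irreducible
reflection groups over $K$. An irreducible complex reflection group can be
written over the field $K_0$ generated by its traces. By the classification of
Shephard and Todd, it is a symmetric group, a group $G(m,d,n)$, or one of
$G_4,\dots,G_{37}$. For $G(m,d,n)$ with $n\ge2$ we have $K_0=\QQ(\zeta_m)$,
except possibly for the dihedral groups $G(m,m,2)$. Orders, degrees, centers
and fields of the exceptional groups are in \cite{lt}, and their reflection
subgroups are listed in \cite{taylor}. We also use the following theorems.

\begin{enumerate}
\item[(R1)] (Benard \cite{benard2}, Bessis \cite{bessis}) A reflection group
over $K$ is $K$-split.
\item[(R2)] (Steinberg \cite{steinberg}) The stabilizer $G_v$ of a vector is a
reflection group.
\item[(R3)] (Springer \cite[Theorems 4.2 and 6.4]{springer}) Let $z$ be a linear
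map of finite order normalizing $G$. Let $E$ be its $\zeta$-eigenspace over
$\CC$, and suppose that $E$ lies in no reflecting hyperplane. Then $C_G(z)$
acts faithfully on $E$ as a reflection group. If $z\in G$, the degrees of
$C_G(z)$ are the degrees of $G$ divisible by the order of $\zeta$, and $\zeta$
determines $z$ up to conjugacy in $G$.
\end{enumerate}

In the next three sections we prove:

\begin{theorem} \label{strong}
A reflection group over $K$ is strongly $K$-split.
\end{theorem}

This is Theorem~\ref{main} for $A\le G$. By Lemma~\ref{closure} and
Theorem~\ref{monomial}, we may assume that $G$ is dihedral or exceptional.
Until the end of Section~\ref{remaining}, $V$ is the reflection representation
over $K_0$, $A\le G$ is abelian of exponent $e$, the field $K$ contains
$K_0(\zeta_e)$, and $C=C_G(A)$. We must show that $C$ is $K$-good. By
Lemma~\ref{cover}, this holds if $C_G(z)$ is covered for some $z\in A$.

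We call $z\in\GL(V)$ \mathdef{homogeneous} if its minimal polynomial over
$K_0$ is irreducible.

\begin{lemma} \label{tools}
\leavevmode
\begin{enumerate}
\item No eigenspace of a homogeneous element lies in a reflecting hyperplane.
So if $z\in G$ is homogeneous of order $d$, then $C_G(z)$ is a reflection group
over $K_0(\zeta_d)$, as described in {\rm(R3)}.
\item Suppose that $G$ contains, as scalars, the group $\mu$ of all roots of
unity of $K_0$. If $N\le G$ has an eigenvector $v$, then $N\le\mu\times G_v$.
So $N$ is covered if Theorem~\ref{strong} holds for $G_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenspaces of a homogeneous element are Galois conjugate over $K_0$ and
span $V\otimes\CC$, whereas the reflecting hyperplanes are defined over $K_0$.
This gives (1). Part (2) is immediate from (R2).
\end{proof}

\section{Groups of small rank} \label{small}

\begin{lemma} \label{rank3}
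Theorem~\ref{strong} holds in rank $n\le3$.
\end{lemma}

\begin{proof}
Since $G_{26}\cong\mu_2\times G_{25}$, we may omit $G_{25}$. The other
exceptional groups of rank $3$ are $W(H_3)$, $G_{24}$, $G_{26}$ and $G_{27}$.
Their fields are $\QQ(\sqrt5)$, $\QQ(\sqrt{-7})$, $\QQ(\omega)$ and
$\QQ(\omega,\sqrt5)$, and their centers have orders $2$, $2$, $6$ and $6$. So
Lemma~\ref{tools}(2) applies to them. We treat $n=2$ before $n=3$.

Suppose that some $z\in A$ is not a scalar. If $z$ has $n$ distinct
eigenvalues, then $C$ is diagonalizable over $K$, hence $K$-good. Otherwise
$n=3$ and $z$ has exactly one simple eigenvalue. This eigenvalue lies in $K_0$,
so $C$ has an eigenvector and is covered.

Now suppose that $A$ consists of scalars. Then $C=G$ is $K$-split by (R1). Let
$T$ be a Sylow $p$-subgroup, with $\zeta_p\in K$. We apply
Lemma~\ref{pgroups} over $K_0(\zeta_p)$. If $p>n$, then $T$ is $K$-split. If
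$p=2$ and $n=3$, then $AT$ has an eigenvector and is covered. If $p=n$, it
suffices to note that $T$ is nonabelian or elementary abelian. This is clear
for dihedral groups. The groups $G_4,\dots,G_{22}$ contain a quaternion group,
$G_{26}$ and $G_{27}$ contain $G(3,3,3)$, and $|T|=3$ for $W(H_3)$ and
$G_{24}$.
\end{proof}

\begin{lemma} \label{h4}
Theorem~\ref{strong} holds for $G=W(H_4)$.
\end{lemma}

\begin{proof}
Here $K_0=\QQ(\sqrt5)$. The rotations in $G$ are the maps $x\mapsto axb^{-1}$
of the quaternions, with $a$ and $b$ in the binary icosahedral group, and
$G/\mu_2\cong\Alt_5\wr\Sym_2$. The subgroup $W(D_4)$ has odd index, so all
$2$-subgroups are covered. The other Sylow subgroups are elementary abelian.
With (R1), this settles the case $A\le\mu_2$.

Otherwise choose $z\in A$ whose image in $G/\mu_2$ has prime order $q$. An
element of determinant $-1$ has both $1$ and $-1$ as eigenvalues, so its square
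is not $-1$. Thus if $\det z=-1$, then $z$ or $-z$ is a reflection, and
$C_G(z)$ has an eigenvector and is covered.

So let $z$ be the rotation given by $(a,b)$. If $a$ or $b$ is $\pm1$, then $z$
is homogeneous, and $C_G(z)$ is a reflection group of rank $2$ over $K$. If
not, then the centralizer of the image of $z$ in $\Alt_5\times\Alt_5$ is a
$q$-group. For $q=2$ it follows that $C_G(z)$ is a $2$-group. For $q$ odd, a
Sylow $2$-subgroup of $C_G(z)$ contains no rotations except $\pm1$, so it has
exponent $2$, and $C_G(z)$ has exponent $2q$. In each case $C_G(z)$ is
covered.
\end{proof}

\begin{lemma} \label{g29}
Theorem~\ref{strong} holds for $G=G_{29}$.
\end{lemma}

\begin{proof}
Here $K_0=\QQ(\zeta_4)$, $Z(G)=\mu_4$, $|G|=2^9\cdot3\cdot5$, the degrees are
$4,8,12,20$, and $G/O_2(G)\cong\Sym_5$. There are reflection subgroups
$W(A_4)$, $W(A_2+A_1)$ and $H=G(4,4,4)$, the last of index $5$.

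Every $2$-subgroup lies in a conjugate of $H$. Any other nilpotent subgroup
centralizes an element $z$ of order $5$ or $3$. If $z$ has order $5$, it is
homogeneous. Then $C_G(z)=\mu_4\times\langle z\rangle$ lies in a conjugate of
$\mu_4\times W(A_4)$. If $z$ has order $3$, we may take it to be a permutation
matrix in $H$. Then $C_H(z)=\mu_4\times\langle z\rangle$, and $z$ fixes exactly
two of the five cosets of $H$. So $|C_G(z)|\le24$. But an element of order $3$
already has a centralizer of order $24$ in $\mu_4\times W(A_2+A_1)$. Hence all
nilpotent subgroups are covered.
\end{proof}

\begin{lemma} \label{g32}
Theorem~\ref{strong} holds for $G=G_{32}$.
\end{lemma}

\begin{proof}
Here $K_0=\QQ(\omega)$ and $G=\mu_3\times X$, with $X\cong\Symp_4(3)$. We may
assume that $A\le X$.

Suppose that $A$ is central. Then $C=G$ is $K$-split by (R1). A Sylow
$2$-subgroup is $Q_8\wr\Sym_2$. It is $K$-split by Lemma~\ref{balanced}(3) with
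$\theta=1$, since $\QQ(\omega)$ splits the quaternion group $Q_8$. A Sylow
$3$-subgroup lies in $\mu_6\times G_{25}$, the centralizer of a reflection. A
Sylow $5$-subgroup has order $5$. So $C$ is $K$-good.

Otherwise $A$ contains a noncentral element $z$ such that $z^2=\pm1$, $z^3=1$
or $z^5=1$. We check that $C_G(z)=\mu_3\times C_X(z)$ is strongly $K$-split.
If $z^2=-1$ or $z^5=1$, then $z$ is homogeneous and $C_G(z)$ is a reflection
group of rank at most $2$ over $K$. If $z^2=1$, then
$C_X(z)=\SL_2(3)\times\SL_2(3)\cong G_4\times G_4$.

Let $z$ have order $3$. The transvections of $X$ are the projections of the
reflections of $G$, and have centralizer $\mu_6\times G_{25}$ in $G$. If $z$ is
not a transvection, it has two Jordan blocks of size $2$ on $\FF_3^4$. Then
$C_X(z)=U\rtimes O$, where $U$ is the space of binary quadratic forms over
$\FF_3$, the element $z\in U$ is a nondegenerate form, and $O$ is its
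orthogonal group. If the form is isotropic, then $O$ is a four-group and
$C_X(z)$ has exponent $6$. If not, then $O$ is dihedral of order $8$. Its
elements of order $4$ fix only the multiples of $z$, and Lemma~\ref{dihedral}
applies.
\end{proof}

\section{Exceptional Weyl groups} \label{exceptional}

In this section $G=W$ is a Weyl group and $K_0=\QQ$. Type $G_2$ is included in
Lemma~\ref{rank3}.

\begin{lemma} \label{e6}
Theorem~\ref{strong} holds for $W(E_6)$ and $W(E_7)$.
\end{lemma}

\begin{proof}
Let $W=W(E_6)$. Its Sylow subgroups for the primes $2$, $3$ and $5$ lie in
$W(D_5)$, $G_{25}$ and $W(A_5)$. With (R1), this settles $A=1$. Otherwise $A$
contains an element $z$ of prime order. The classes of such elements and the
orders of their centralizers are as follows \cite{carter}; see also \cite{npw}.
$$
\begin{array}{c|cccccccc}
z& A_1&2A_1&3A_1&4A_1&A_2&2A_2&3A_2&A_4\\ \hline
|C_W(z)|&1440&192&96&1152&216&108&648&10
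\end{array}
$$
Comparing orders, we see that $C_W(z)$ lies in $W(A_5+A_1)$ for the classes
$A_1$, $3A_1$ and $A_4$, and in $W(D_5)$ for $2A_1$. For $4A_1$ it is the
normalizer of $W(D_4)$, which is isomorphic to $W(F_4)$. That group is treated,
independently of this lemma, in Lemma~\ref{e8}.

In the other three cases $\omega\in K$. For $3A_2$ the element $z$ is
homogeneous, with centralizer $G_{25}$. For $2A_2$ and $A_2$ the centralizer
lies in the normalizer $\Sym_3\wr\Sym_3$ of $W(3A_2)$, again by orders. It is
$(\mu_3\wr\Sym_2)\times\Sym_3$ in the first case and
$\mu_3\times(\Sym_3\wr\Sym_2)$ in the second. The first group has exponent $6$,
and Lemma~\ref{dihedral} applies to the second.

Let $W=W(E_7)$, and let $N\le W$ be nilpotent. A nontrivial irreducible
rational representation of a group of odd order has even dimension. So the
fixed space of $N_{2'}$ has odd dimension, and $N_2$ has an eigenvector in it.
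Since $-1\in W$, Lemma~\ref{tools}(2) shows that $N$ is covered.
\end{proof}

\begin{lemma} \label{lattice}
Let $W$ be of type $F_4$ or $E_8$, and let $N\le W$ be nilpotent. Then either
$N\le\mu_2W'$ for a proper reflection subgroup $W'$, or $Z(N)$ contains a
homogeneous element of order $3$ or $5$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the coroot lattice, which in these types is also the coweight
lattice. Suppose first that $N_{p'}$ has an eigenvector for some prime $p$. We
may take it to be a primitive vector of $\Lambda$, on which $N_{p'}$ acts by a
character $\epsilon$ with values $\pm1$. The $\epsilon$-eigenspace of $N_{p'}$
on $\Lambda/p\Lambda$ is then nonzero, so the $p$-group $N_p$ fixes a nonzero
vector $x+p\Lambda$ in it. Thus $N\le\mu_2W'$, where $W'$ is the stabilizer of
this vector. Now $W'$ is the image of the stabilizer of $x/p$ in the affine
Weyl group $\Lambda\rtimes W$. Hence it is generated by reflections, and it is
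proper because $x/p$ is not a coweight \cite[V.3.3 and VI.2.2]{bourbaki}.

Suppose next that no $N_{p'}$ has an eigenvector. Let $U$ be an irreducible
$\QQ N$-submodule of $V$. As $N_{2'}$ has no eigenvector, $N_q$ acts
nontrivially on $U$ for some odd prime $q$. For any such $q$, the image of $N$
in $\GL(U)$ has a central element of order $q$. This element makes $U$ a vector
space over $\QQ(\zeta_q)$ on which $N$ acts linearly. The dimension over
$\QQ(\zeta_q)$ is at least $2$, for otherwise $N_{q'}$ would act by $\pm1$.
Hence $\dim U\ge2(q-1)$, and $q$ is $3$ or $5$. If $U=V$, we are done.

Otherwise $V=U_1\oplus U_2$, with both summands of dimension $4$ and with $q=3$
for both. The image of $N_3$ in $\GL(U_i)$ is a $3$-subgroup of
$\GL_2(\QQ(\omega))$, so it is elementary abelian by Lemma~\ref{pgroups}(1). It
is then central in the irreducible image of $N$, so it has order $3$. Thus
$N_3$ is central in $N$. Since $N_3$ is not the union of two proper subgroups,
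one of its elements is nontrivial on both $U_i$. That element is homogeneous of
order~$3$.
\end{proof}

\begin{lemma} \label{e8}
Theorem~\ref{strong} holds for $W(F_4)$ and $W(E_8)$.
\end{lemma}

\begin{proof}
We treat $F_4$ first. Its proper reflection subgroups have only classical
components. Those of $W(E_8)$ have components that are classical or of type
$E_6$ or $E_7$. So in each case the groups $\mu_2W'$ of Lemma~\ref{lattice} are
strongly $\QQ$-split. We may assume that $-1\in A$.

Let $z\in W$ be homogeneous of order $q\in\{3,5\}$. By (R3), $C_W(z)$ is
$$
\begin{array}{ll}
G_5\cong\mu_3\times\SL_2(3)&\text{for $F_4$ and $q=3$,}\\
G_{32}\cong\mu_3\times\Symp_4(3)&\text{for $E_8$ and $q=3$,}\\
G_{16}\cong\mu_5\times\SL_2(5)&\text{for $E_8$ and $q=5$.}
\end{array}
$$
These groups are strongly $\QQ(\zeta_q)$-split by Section~\ref{small}. So a
nilpotent subgroup is covered unless its center contains such a $z$ with
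$\zeta_q\notin K$. In particular $AT$ is covered whenever $T$ is a Sylow
$p$-subgroup of $C$ and $\zeta_p\in K$. It remains to show that $C$ is
$K$-split. By Lemma~\ref{cover}(1) we may assume that $A\le C_W(z)$ with
$\zeta_q\notin K$. Then $q$ does not divide $|A|$.

Suppose that $A$ contains an element $y$ of odd prime order $r$. Then $W$ has
type $E_8$ and $\{q,r\}=\{3,5\}$. The space $V$ has dimension $r-1$ over
$\QQ[z]\cong\QQ(\zeta_q)$, and the $r$th cyclotomic polynomial is irreducible
over this field. So $y$ is homogeneous. As $\zeta_r\in K$, the group $C_W(y)$
is covered.

We may now assume that $A$ is a $2$-group. If $A$ is cyclic, then a generator
satisfies $y^{2^k}=-1$ for some $k\ge0$, and so is homogeneous. Then $C$ is a
reflection group over $K$, and (R1) applies.

If $A$ is not cyclic, it contains an involution $t\ne-1$. Of the three groups
above, only $G_{32}$ has such involutions, and they form one class in it. So
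$W$ has type $E_8$, $q=3$, and by (R3) the pair $(z,t)$ is unique up to
conjugacy in $W$. We construct one such pair.

The automorphism group of the root lattice $D_4$ is $W(F_4)$. Its action on
$D_4^*/D_4$ gives a map $\pi:W(F_4)\to\Sym_3$ with kernel $W(D_4)$. The lattice
$E_8$ consists of the pairs in $D_4^*\oplus D_4^*$ whose components agree
modulo $D_4$. The involution $(-1,1)$ therefore has centralizer
$$M=\{(g_1,g_2)\in W(F_4)\times W(F_4):\pi(g_1)=\pi(g_2)\}.$$
This group contains the homogeneous element $(z_0,z_0)$, where
$z_0\in W(F_4)$ is homogeneous of order $3$. So we may take $t=(-1,1)$, and
then $C=C_M(A)$.

Let $A_1$ and $A_2$ be the projections of $A$, and let $X_i$ be the centralizer
of $A_i$ in $W(F_4)$. It is $K$-split by the case $F_4$. The kernel of $\pi$ on
$X_i$ is the centralizer of $A_i$ in $W(D_4)=G(2,2,4)$. This is $K$-split by
Theorem~\ref{monomial}, since the $2$-group $A_i$ is conjugate in $W(F_4)$ to a
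subgroup of $G(2,1,4)$. By Lemma~\ref{fibre}, $C$ is $K$-split.
\end{proof}

\section{The remaining groups} \label{remaining}

Only $G_{31}$, $G_{33}$ and $G_{34}$ are left.

\begin{lemma} \label{g33}
Theorem~\ref{strong} holds for $G_{31}$ and $G_{33}$.
\end{lemma}

\begin{proof}
The group $G_{31}$ has $K_0=\QQ(\zeta_4)$, and it is the centralizer in
$W(E_8)$ of a homogeneous element of order $4$. Apply Lemma~\ref{closure}(3).

For $G_{33}$ we have $K_0=\QQ(\omega)$ and $G_{33}=\mu_2\times X$, where $X$ is
isomorphic to the rotation subgroup of $W(E_6)$, of order $2^6\cdot3^4\cdot5$.
Let $N\le X$ be nilpotent. We show that $\mu_2\times N$ is covered. If $N$ has
prime power order, then $\mu_2\times N$ lies in a conjugate of $\mu_2\times H$,
where $H$ is one of the parabolic subgroups $W(D_4)$, $G(3,3,4)$ and $W(A_4)$.

The element orders of $X$ are $1,\dots,6$, $9$ and $12$ \cite{atlas}. So in
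the remaining case $N=N_2\times N_3$, and $N_3$ has exponent $3$. If $N_2$ has
exponent $2$, then Lemma~\ref{closure}(1) applies. Otherwise an element $z$ of
order $3$ in $Z(N)$ is a power of an element of order $12$. The rotations of
order $12$ in $W(E_6)$ are the Coxeter elements \cite{carter}, so $z$ lies in
the class $3A_2$. Hence $N\le C_X(z)\cong G_{25}$.
\end{proof}

Let $G=G_{34}$. Then $K_0=\QQ(\omega)$, $Z(G)=\mu_6$,
$|G|=2^9\cdot3^7\cdot5\cdot7$, and the degrees are $6,12,18,24,30,42$. There
are reflection subgroups $G(3,3,6)$, $G_{33}$, $W(E_6)$ and $W(A_6)$. Set
$\vartheta=\sqrt{-3}$. We use the following description, for which see
\cite{cs} and \cite{atlas}.

\begin{enumerate}
\item[(a)] $G$ is the automorphism group of the Coxeter--Todd lattice
$\Lambda$, a unimodular Hermitian $\ZZ[\omega]$-lattice of rank $6$. The
reflections of $G$ are the reflections in the vectors of norm $2$.
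\item[(b)] The shortest vectors in a nonzero class of $\Lambda/2\Lambda$ are
either one pair $\pm u$, of norm $2$ or $3$, or six mutually orthogonal pairs
$\pm u_i$ of norm $4$. (The numbers of classes are $378$, $2016$ and $1701$.)
\item[(c)] On $\Lambda/\vartheta\Lambda\cong\FF_3^6$, the group $G$ induces a
subgroup of the orthogonal group that contains $\Omega_6^-(3)$. So it has three
orbits on nonzero vectors, of lengths $224$, $252$ and $252$.
\end{enumerate}

\begin{lemma} \label{points}
The stabilizer in $G_{34}$ of a line in $\Lambda/2\Lambda$ or in
$\Lambda/\vartheta\Lambda$ is covered.
\end{lemma}

\begin{proof}
The stabilizer of a line in the $\FF_4$-space $\Lambda/2\Lambda$ is
$\mu_3\times H$, where $H$ is the stabilizer of a nonzero class. In the first
case of (b), $u$ is an eigenvector. Lemma~\ref{tools}(2) applies, since all
groups of rank at most $5$ have been treated. In the second case $H$ permutes
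the vectors $\pm u_i$. It contains the reflections in the vectors
$(u_i\pm u_j)/2$, which lie in $\Lambda$ and have norm $2$. So $H$ is $W(D_6)$
or $W(B_6)$.

The stabilizer of a line in $\Lambda/\vartheta\Lambda$ is $\mu_2\times H$,
where $H$ is the stabilizer of a nonzero vector. By (c), $|H|$ is $174960$ or
$155520$. The roots of $G_{33}$ span a sublattice of rank $5$. Those of
$G(3,3,6)$, and those of $W(E_6)$, span a sublattice of determinant $3$, hence
of index $3$. In each case the roots span a proper subspace of
$\Lambda/\vartheta\Lambda$, and the reflections fix its orthogonal complement
pointwise. So each of the groups
$$G(3,3,6),\qquad \mu_3\times G_{33},\qquad \mu_3\times W(E_6)$$
fixes a nonzero vector. Their orders are $174960$, $155520$ and $155520$, so
each is a full stabilizer. The last two are not conjugate, as only one of them
is irreducible on $V$. Hence they account for all three orbits.
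\end{proof}

\begin{lemma} \label{g34}
Theorem~\ref{strong} holds for $G_{34}$.
\end{lemma}

\begin{proof}
We show that every nilpotent subgroup $N$ is covered. An element $z$ of order
$7$ is homogeneous, so $C_G(z)=\mu_6\times\langle z\rangle$ lies in a conjugate
of $\mu_6\times W(A_6)$. We may therefore assume that $7\nmid|N|$.

If $N_{2'}$ has an eigenvector, then $N$ stabilizes a line in
$\Lambda/2\Lambda$, by the argument at the start of the proof of
Lemma~\ref{lattice}. Likewise, if $N_{3'}$ has an eigenvector, then $N$
stabilizes a line in $\Lambda/\vartheta\Lambda$. In view of
Lemma~\ref{points}, we suppose that neither has an eigenvector, and derive a
contradiction.

If $N_5\ne1$, then its fixed space has dimension $2$. The group $N_3$ has an
eigenvector in this space, and that is an eigenvector of $N_{2'}$. So
$N=N_2\times N_3$. Let $U$ be an irreducible $K_0N$-submodule of $V$. Its
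restrictions to $N_2$ and $N_3$ have no constituents of dimension $1$. By
Lemma~\ref{pgroups}(1), $\dim U$ is divisible by $6$, so $U=V$.

The restriction of $V$ to the direct factor $N_2$ is isotypic. It is therefore
the sum of three copies of a faithful irreducible module of dimension $2$. Then
$N_2$ is not elementary abelian, so it contains an element $y$ of order $4$.
Since $\zeta_4\notin K_0$, we have $y^2=-1$. Thus $y$ is homogeneous, with
eigenspaces of dimension $3$. By (R3), three of the degrees of $G$ are
divisible by $4$. But only two are.
\end{proof}

This completes the proof of Theorem~\ref{strong}.

\section{Normalizers} \label{normalizers}

We now prove Theorem~\ref{main} in general, and $V$ is again a vector space
over $K$. The group $A$ permutes the irreducible factors $G_i$ of $G$. Choose
one factor from each orbit, and let $A_i$ be its stabilizer in $A$. Then
$C\cong\prod C_{G_i}(A_i)$, and $A_i$ is diagonalizable on the reflection
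representation of $G_i$. So we may assume that $G$ is irreducible.

We make three observations.

\begin{enumerate}
\item[(i)] If $A\le\CC^\times H$ for a finite subgroup $H$ of $\GL(V)$, then we
may assume $A\le H$. Indeed, the scalars involved lie in $K$, and
$H\cap K^\times A$ is diagonalizable and has the same centralizer as $A$.
\item[(ii)] If some element of $A$ has no repeated eigenvalue, then $C$ is
diagonalizable over $K$, hence $K$-good. Together with Theorem~\ref{strong},
this proves Theorem~\ref{main} for $\dim V\le2$.
\item[(iii)] If some $z\in A$ has an eigenspace $E$ of dimension $2$ that lies
in no reflecting hyperplane, then $C$ is $K$-good. Indeed, a power of $z$
centralizes $G$, so a complex multiple of $z$ has finite order. By (R3),
$C_G(z)$ acts faithfully on $E$ as a reflection group over $K$. It is
normalized by $A$, which acts diagonalizably on $E$. So the case
$\dim V=2$ applies.
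\end{enumerate}

Let $\dim V=n\ge3$. The group $G(3,3,3)$ has exponent $6$ and its field is
$\QQ(\omega)$, so all its subgroups are $K$-split. For the other irreducible
groups, the normalizer in $\GL_n(\CC)$ is $\CC^\times H$, where $H$ is as
follows \cite[Proposition 3.13]{bmm}.

\begin{enumerate}
\item $H=G$, if $G$ is primitive and not $W(F_4)$.
\item $H=G(m,1,n)$, if $G=G(m,d,n)$ with $m\ge2$ and $G\ne W(D_4)$.
\item $H=W(F_4)$, if $G=W(D_4)$.
\item $H$ is generated by $G$ and the graph automorphism, if $G=W(F_4)$.
\end{enumerate}

In cases (1) and (2), use (i) and Theorems~\ref{strong} and~\ref{monomial}.

In case (3) we may assume that $A\le W(F_4)$. If the image of $A$ in
$W(F_4)/W(D_4)\cong\Sym_3$ has order at most $2$, then a conjugate of $A$ lies
in $G(2,1,4)$, and Theorem~\ref{monomial} applies. Otherwise $A$ contains an
element $z\notin W(D_4)$ of order $3$. If $z$ fixes no nonzero vector, then it
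is homogeneous over $\QQ$, and (iii) applies. If it does, then its fixed space
$E$ has dimension $2$. The pointwise stabilizer of $E$ in $W(F_4)$ is a
parabolic subgroup of type $A_2$ containing $z$. The reflections of this
subgroup are conjugate, so none lies in $W(D_4)$. Again (iii) applies.

In case (4) we may assume that some $z\in A$ lies outside $\CC^\times G$. Then
$z$ is a scalar multiple of a map $g\in\GL_4(\QQ)$ that takes the short roots to
the long roots and multiplies all lengths by $\sqrt2$. The map $g$ has no
rational eigenvalue. So either it has four distinct eigenvalues, or its minimal
polynomial is an irreducible quadratic. In the first case use (ii). In the
second use Lemma~\ref{tools}(1) and (iii). This finishes the proof of
Theorem~\ref{main}.

\section{Symmetric groups} \label{symmetric}

In this section we prove Theorem~\ref{odd}(1). The expression of a Schur
function as a Wronskian is classical in characteristic zero, and Artin--Hasse
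exponentials were substituted into Schur functions, for a different purpose,
by Anderson \cite{anderson}. We combine the two.

Let $\ZZ_{(p)}$ be the ring of rational numbers with denominator prime to $p$.
Let $R(X)$ denote the $\ZZ_{(p)}$-span of $\Irr(X)$. The first lemma is a
well-known consequence of Brauer's induction theorem.

\begin{lemma} \label{support}
Let $P$ be a Sylow $p$-subgroup of $X$. If $f\in R(X)$ vanishes off the
$p$-elements, then $f$ is induced from an element of $R(P)$.
\end{lemma}

\begin{proof}
Write $1_X=\sum_H(\xi_H)^X$, with each $H$ nilpotent and $\xi_H\in R(H)$. Then
$f=\sum_H(\xi_Hf_H)^X$. The function $\xi_Hf_H$ vanishes off $H_p$. So it is
induced from its restriction to $H_p$ divided by $|H_{p'}|$, which lies in
$R(H_p)$. Finally, $H_p$ is conjugate to a subgroup of $P$.
\end{proof}

The Artin--Hasse series $E(t)=\exp(\sum_{j\ge0}t^{p^j}/p^j)$ has coefficients
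in $\ZZ_{(p)}$. Let $\mathcal R=\ZZ_{(p)}[x_0,x_1,\dots]$ be a polynomial ring,
and define $y_n\in\mathcal R$ by
\begin{equation} \label{ah}
\sum_{n\ge0}y_nt^n=\prod_{i\ge0}E(x_it^{p^i})
=\exp\Big(\sum_{j\ge0}w_j\frac{t^{p^j}}{p^j}\Big),
\qquad w_j=\sum_{i\le j}p^ix_i^{p^{j-i}}.
\end{equation}
Set $y_n=0$ for $n<0$.

\begin{lemma} \label{derivation}
There is a derivation $\partial$ of $\mathcal R$ with $\partial y_n=y_{n-1}$
for all $n$.
\end{lemma}

\begin{proof}
The $w_j$ are polynomial generators of $\mathcal R\otimes\QQ$. Let
$\partial=\partial/\partial w_0$. By \eqref{ah}, $\partial y_n=y_{n-1}$. Since
$y_{p^i}-x_i\in\ZZ_{(p)}[x_0,\dots,x_{i-1}]$, the $y_n$ generate $\mathcal R$
as a $\ZZ_{(p)}$-algebra. So $\partial$ preserves $\mathcal R$.
\end{proof}

\begin{lemma} \label{wronskian}
Let $0\le b_1<\dots<b_l$ be integers. Then
$$\det(y_{b_i-j})_{1\le i\le l,\ 0\le j\le l-1}\notin p\mathcal R.$$
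\end{lemma}

\begin{proof}
We work in the field of fractions of
$\mathcal R/p\mathcal R=\FF_p[x_0,x_1,\dots]$, to which $\partial$ extends. Let
$u_i$ be the image of $y_{b_i}$, so that the determinant becomes
$\det(\partial^ju_i)$. We use induction on $l$, the empty determinant
being~$1$.

Suppose that the determinant vanishes. The one for $u_1,\dots,u_{l-1}$ does
not, so there are elements $c_i$ of the field with
$$\partial^ju_l=\sum_{i<l}c_i\,\partial^ju_i\qquad(0\le j\le l-1).$$
Differentiating the $j$th equation and subtracting the next gives
$\sum_{i<l}(\partial c_i)\partial^ju_i=0$ for $0\le j\le l-2$. Hence all
$\partial c_i$ are zero. Now apply $\partial^{b_l}$ to the equation with $j=0$.
The left side becomes $1$ and the right side becomes $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}(1)]
Let $\Phi$ be the homomorphism from the ring of symmetric functions over $\ZZ$
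to $\mathcal R$ that sends the complete symmetric function $h_n$ to $y_n$. By
\eqref{ah}, $\Phi$ sends the $k$th power sum to $w_j$ if $k=p^j$, and to $0$ if
$k$ is not a power of $p$.

For $g\in\Sym_n$, let $f(g)\in\mathcal R$ be the image of the product of the
power sums indexed by the cycle lengths of $g$. Then $f$ vanishes off the
$p$-elements. For a partition $\lambda$ of $n$, the formulas of Frobenius and
of Jacobi--Trudi \cite[I.3, I.7]{macdonald} give
$$\frac1{n!}\sum_g\chi^\lambda(g)f(g)=\Phi(s_\lambda)
=\det(y_{\lambda_i-i+j}).$$
For a monomial $\nu$ in the $x_i$, let $f_\nu(g)$ be the coefficient of $\nu$
in $f(g)$. Then $(\chi^\lambda,f_\nu)$ is the coefficient of $\nu$ in
$\Phi(s_\lambda)$. It lies in $\ZZ_{(p)}$ for every $\lambda$, so
$f_\nu\in R(\Sym_n)$. By Lemma~\ref{support}, $f_\nu$ is induced from some
$\xi_\nu\in R(P)$.

Fix $\lambda$. By Lemma~\ref{wronskian}, $\Phi(s_\lambda)\notin p\mathcal R$.
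So for some $\nu$ the number
$((\chi^\lambda)_P,\xi_\nu)=(\chi^\lambda,f_\nu)$ is a unit of $\ZZ_{(p)}$.
Hence the multiplicities in $(\chi^\lambda)_P$ are not all divisible by~$p$.
\end{proof}

\section{Classical Weyl groups} \label{classical}

Let $\mathcal O$ be the class of finite groups in which no irreducible
character restricts to twice a character of a Sylow $2$-subgroup. To check this
for a given character, it suffices to find a constituent of odd multiplicity on
any one $2$-subgroup. We have just shown that $\mathcal O$ contains the
symmetric groups.

\begin{lemma} \label{oddclosure}
\leavevmode
\begin{enumerate}
\item $\mathcal O$ is closed under direct products.
\item If $Y\in\mathcal O$, then $Y\wr\Sym_2\in\mathcal O$.
\item Let $S$ act on an abelian $2$-group $B$. If the stabilizer $S_\lambda$
lies in $\mathcal O$ for every $\lambda\in\Irr(B)$, then
$B\rtimes S\in\mathcal O$.
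\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2), let $P$ be a Sylow $2$-subgroup of $Y$, and let
$\chi\in\Irr(Y\wr\Sym_2)$. If $\chi$ is irreducible on $Y\times Y$, use (1).
Otherwise $\chi$ is induced from some $\alpha\times\beta\in\Irr(Y\times Y)$.
Let $a$ and $b$ be the vectors of multiplicities of $\alpha_P$ and $\beta_P$,
taken modulo $2$. Both are nonzero.

If $a\ne b$, then $a$ and $b$ are linearly independent over $\FF_2$. The vector
of multiplicities of $\chi_{P\times P}$ modulo $2$ is $a\otimes b+b\otimes a$,
which is nonzero. If $a=b$, choose $\psi\in\Irr(P)$ of odd multiplicity in both
$\alpha_P$ and $\beta_P$. The restriction of $\chi$ to $P\wr\Sym_2$ is induced
from $\alpha_P\times\beta_P$. An extension of $\psi\times\psi$ occurs in it
with the odd multiplicity $(\alpha_P,\psi)(\beta_P,\psi)$.

In (3), an irreducible character $\chi$ is induced from a character
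$\lambda\rho$ of $B\rtimes S_\lambda$, with $\rho\in\Irr(S_\lambda)$. Choose a
$2$-subgroup $Q\le S_\lambda$ and $\psi\in\Irr(Q)$ with $(\rho_Q,\psi)$ odd.
The $\lambda$-isotypic part of $\chi$ affords $\lambda\rho$. So the character
$\lambda\psi$ of the $2$-group $B\rtimes Q$ occurs in $\chi$ with multiplicity
$(\rho_Q,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}(2)]
We have $W=G(m,d,n)$ with $m\le2$. In the notation of \eqref{shape}, let
$B=\prod B_j^{n_j}$ and $S=\prod\Sym_{n_j}$. Then $B$ is an abelian $2$-group,
$\theta^2=1$, and $C=B_0\rtimes S$ with $B_0=\ker\theta_B$. By
Lemma~\ref{oddclosure}(3), it suffices to show that $S_\lambda\in\mathcal O$
for each $\lambda\in\Irr(B_0)$.

Extend $\lambda$ to a character $\hat\lambda$ of $B$. For $c\in\Irr(B_j)$, let
$I_{j,c}$ be the set of coordinates of $B_j^{n_j}$ at which $\hat\lambda$ has
component $c$. The stabilizer of $\hat\lambda$ in $S$ is
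$Y=\prod\Sym(I_{j,c})$, which lies in $\mathcal O$. The group $S_\lambda$
consists of the elements that send $\hat\lambda$ to $\hat\lambda$ or to
$\hat\lambda\theta_B$.

Suppose $S_\lambda\ne Y$. Then $|I_{j,c}|=|I_{j,c\theta_j}|$ for all $j$ and
$c$. So $S_\lambda$ is generated by $Y$ and an involution that interchanges
$I_{j,c}$ with $I_{j,c\theta_j}$ whenever $\theta_j\ne1$, and fixes all other
coordinates. Thus $S_\lambda\cong Y_0\times(Y_1\wr\Sym_2)$, where $Y_0$ and
$Y_1$ are products of symmetric groups. By Lemma~\ref{oddclosure},
$S_\lambda\in\mathcal O$.
\end{proof}

Combining this with \cite[Theorem 8.1]{gg} and Lemma~\ref{oddclosure}(1), we
obtain:

\begin{corollary}
The centralizer of an elementary abelian $2$-subgroup of any finite Weyl group
lies in $\mathcal O$.
\end{corollary}

\section{Open questions} \label{questions}

Our proof of Theorem~\ref{main} goes through the list of Shephard and Todd.

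\begin{question}
Can Theorem~\ref{main} be deduced from the case $A=1$ without using the
classification?
\end{question}

Theorem~\ref{odd} is much less general than Theorem~\ref{main}.

\begin{question}
Let $C$ be as in Theorem~\ref{main}, and let $p$ be any prime. Does every
irreducible character of $C$ have a constituent of multiplicity prime to $p$ on
a Sylow $p$-subgroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{anderson} G.~W. Anderson, \emph{Torsion points on Jacobians of
quotients of Fermat curves and $p$-adic soliton theory}, Invent. Math.
\textbf{118} (1994), 475--492.

\bibitem{benard1} M. Benard, \emph{On the Schur indices of characters of the
exceptional Weyl groups}, Ann. of Math. \textbf{94} (1971), 89--107.

\bibitem{benard2} M. Benard, \emph{Schur indices and splitting fields of the
unitary reflection groups}, J. Algebra \textbf{38} (1976), 318--342.

\bibitem{bessis} D. Bessis, \emph{Sur le corps de d\'efinition d'un groupe de
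r\'eflexions complexe}, Comm. Algebra \textbf{25} (1997), 2703--2716.

\bibitem{bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres
IV--VI}, Hermann, Paris, 1968.

\bibitem{bmm} M. Brou\'e, G. Malle and J. Michel, \emph{Towards spetses I},
Transform. Groups \textbf{4} (1999), 157--218.

\bibitem{carter} R.~W. Carter, \emph{Conjugacy classes in the Weyl group},
Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and
R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{cs} J.~H. Conway and N.~J.~A. Sloane, \emph{The Coxeter--Todd lattice,
the Mitchell group, and related sphere packings}, Math. Proc. Cambridge Philos.
Soc. \textbf{93} (1983), 421--440.

\bibitem{gl} E. Giannelli and S. Law, \emph{Sylow branching trees for symmetric
groups}, Trans. Amer. Math. Soc. \textbf{378} (2025), 7733--7776.

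\bibitem{gllv} E. Giannelli, S. Law, J. Long and C. Vallejo, \emph{Sylow
branching coefficients and a conjecture of Malle and Navarro}, Bull. London
Math. Soc. \textbf{54} (2022), 552--567.

\bibitem{gg} D. Goldstein and R.~M. Guralnick, \emph{Certain subgroups of Weyl
groups are split}, arXiv:1006.0269.

\bibitem{gorenstein} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New
York, 1980.

\bibitem{gm} R. Guralnick and S. Montgomery, \emph{Frobenius--Schur indicators
for subgroups and the Drinfel'd double of Weyl groups}, Trans. Amer. Math. Soc.
\textbf{361} (2009), 3611--3632.

\bibitem{isaacs} I.~M. Isaacs, \emph{Character theory of finite groups},
Academic Press, New York, 1976.

\bibitem{lt} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary reflection groups},
Cambridge University Press, 2009.

\bibitem{macdonald} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

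\bibitem{npw} G.~A. Niblo, R. Plymen and N. Wright, \emph{Centralisers, complex
reflection groups and actions in the Weyl group $E_6$}, arXiv:2205.08230.

\bibitem{serre} J.-P. Serre, \emph{Linear representations of finite groups},
Springer, New York, 1977.

\bibitem{springer} T.~A. Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{steinberg} R. Steinberg, \emph{Differential equations invariant under
finite reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964),
392--400.

\bibitem{taylor} D.~E. Taylor, \emph{Simple extensions of reflection subgroups
of primitive complex reflection groups}, arXiv:1201.1348.

\end{thebibliography}

\end{document}
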